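\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{chunk}[thm]{\hspace*{-1.065ex}\bf}
\newtheorem{ques}[thm]{Question}
\newtheorem{rmk}[thm]{Remark}
\newtheorem{eg}[thm]{Example}

\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\ext}{ext}
\DeclareMathOperator{\Ho}{H}
\DeclareMathOperator{\gr}{gr}
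\DeclareMathOperator{\lin}{lin}
\DeclareMathOperator{\cx}{cx}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\coker}{coker}
\newcommand{\sHom}{\underline{\Hom}}

\begin{document}

\title[Length and depth of tensor products]{Length and depth of tensor
products over intersections of three quadrics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\thanks{2020 {\em Mathematics Subject Classification.} 13D07, 13C12, 13C14, 16S37}
\keywords{Complete intersection, tensor product, torsion, Tor-rigidity,
Huneke--Wiegand conjecture, Koszul duality, Harder--Narasimhan filtration}

\begin{abstract}
Let $R$ be a local complete intersection of codimension $c\le 3$ and
multiplicity $2^c$, and let $M$ and $N$ be nonzero finitely generated
$R$-modules, one of which has constant rank. We prove that, if $M\otimes_RN$
is maximal Cohen--Macaulay, then so are $M$ and $N$, and
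$\Tor^R_{>0}(M,N)=0$. In dimension one this gives rigidity of Tor and the
Huneke--Wiegand conjecture for modules of every rank. The proof rests on the
inequality $\ell(R)\,\ell(M\otimes_RN)\ge\ell(M)\,\ell(N)$ over the Artinian
rings of this kind, which we obtain from slope stability on a noncommutative
projective plane.
\end{abstract}

\maketitle

\section{Introduction}

A tensor product of modules seldom has large depth, and when it does one
expects the higher Tor modules to vanish. Auslander \cite{Au} made this precise
for unramified regular local rings. For hypersurfaces the corresponding
statement is due to Huneke and Wiegand.

\begin{thm}[Second Rigidity Theorem, \cite{HW}]\label{srt}
Suppose $R$ is a local hypersurface, and $M$ and $N$ are finitely generated
$R$-modules, one of which has constant rank. If $M\otimes_RN$ is reflexive, then
$\Tor^R_{>0}(M,N)=0$.
\end{thm}

Celikbas and Piepmeyer \cite{CP} studied how Serre's conditions pass from
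$M\otimes_RN$ to the factors over complete intersections of any codimension.
Lacking an analogue of Theorem \ref{srt}, they took the vanishing of Tor as a
hypothesis, and asked whether it is automatic.

\begin{ques}[{\cite[1.5]{CP}}]\label{q}
Let $M$ and $N$ be nonzero finitely generated modules over a complete
intersection domain $R$. Does $\Tor^R_{>0}(M,N)$ vanish (a) when $M\otimes_RN$
is reflexive, or at least (b) when $M$, $N$ and $M\otimes_RN$ are maximal
Cohen--Macaulay?
\end{ques}

In dimension one, a positive answer for $N=M^*=\Hom_R(M,R)$ gives the
\emph{Huneke--Wiegand conjecture} for $R$: if $M$ and $M\otimes_RM^*$ are
torsion-free, then $M$ is free. That conjecture was recently disproved for
Gorenstein domains by Christensen, Gerko and Iyengar \cite{CGI} and by Pham
\cite{Ph}; their rings are not complete intersections. It is known for
\emph{ideals} in Gorenstein domains of multiplicity at most eight \cite{HIW},
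and for ideals in equicharacteristic complete intersection domains of
codimension two \cite{CGI}. There are also results for periodic modules
\cite{Ce}. The extensions of Theorem \ref{srt} to codimension two and three in
\cite{HJW} assume that the modules are free in low codimension, and so do not
reach the one-dimensional case.

A complete intersection of codimension $c$ has multiplicity at least $2^c$. We
say it has \emph{minimal multiplicity} if equality holds; its tangent cone is
then an intersection of $c$ quadrics. Our aim is to settle Question \ref{q} for
these rings when $c\le3$. Part (b) has a positive answer, in a stronger form.

\begin{thm}\label{main}
Let $R$ be a local complete intersection of minimal multiplicity and codimension
at most three. Let $M$ and $N$ be nonzero finitely generated $R$-modules, one of
which has constant rank. If $M\otimes_RN$ is maximal Cohen--Macaulay, then
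\begin{enumerate}[\rm(i)]
\item $M$ and $N$ are maximal Cohen--Macaulay, and
\item $\Tor^R_{>0}(M,N)=0$.
\end{enumerate}
\end{thm}

There is no restriction on the rank or the complexity of the modules. The ring
need not be graded or contain a field, and its tangent cone may be nonreduced.
In dimension one it follows that every module of constant rank is Tor-rigid and
satisfies the Huneke--Wiegand conjecture; see Corollaries \ref{rigid} and
\ref{hw}. One cannot conclude in Theorem \ref{main} that $M$ or $N$ is free:
over $k[[t^4,t^5,t^6]]$ the ideals $(t^4,t^5)$ and $(t^4,t^6)$ have a
torsion-free tensor product; see \cite[1.2]{SW}. Nor can one weaken ``maximal
Cohen--Macaulay'' to ``reflexive''. Example \ref{reflexive} shows that part (a)
of Question \ref{q} fails over an intersection of two quadrics.

We deduce Theorem \ref{main} from a statement about Artinian rings that has no
hypothesis on the modules at all; see Theorem \ref{length}.

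\begin{thm}\label{lengthintro}
Let $R$ be an Artinian complete intersection of embedding dimension $c\le3$ and
length $2^c$. Then all finitely generated $R$-modules $M$ and $N$ satisfy
\[
\ell(R)\,\ell(M\otimes_RN)\ \ge\ \ell(M)\,\ell(N).
\]
If equality holds, then $M$ or $N$ has bounded Betti numbers.
\end{thm}

The idea of cutting down to an Artinian ring and appealing to a length
inequality appears in \cite{CGI}, where a theorem of Neubauer and Saltman on
pairs of commuting matrices is applied to ideals. That inequality is linear in
the length of the module. For modules of higher rank one needs a bilinear one,
as above. To prove it, we pass by Koszul duality to sheaves on a noncommutative
projective plane. There we bound spaces of morphisms from below with
Harder--Narasimhan filtrations and the Riemann--Roch formula, in the manner of
Dr\'ezet and Le~Potier \cite{DL}.

The method has definite limits. Theorem \ref{lengthintro} is false without the
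assumption on the length, see Remark \ref{sharp}, and its proof uses $c\le3$ in
an essential way. We do not settle Question \ref{q}(b) for rings of larger
multiplicity or codimension.

\section{Definitions and Preliminary Results}

\begin{chunk}\textbf{Conventions.}\label{conv}
Local rings $(R,\fm,k)$ are commutative and Noetherian, and modules are finitely
generated. We write $\ell(M)$ for the length of $M$, $\beta_n(M)$ for its $n$th
Betti number, and $\Omega M$ for its first syzygy in a minimal free resolution.
The \emph{complexity} $\cx(M)$ is the least $t\ge0$ with
$\beta_n(M)=O(n^{t-1})$. Thus $\cx(M)\le1$ means that the Betti numbers are
bounded. The module $M$ has \emph{constant rank} $r$ if $M_p\cong R_p^r$ for
every associated prime $p$ of $R$.
\end{chunk}

\begin{chunk}\textbf{Modules over Complete Intersections.}\label{ci}
Let $R$ be a local complete intersection and let $M$ and $N$ be $R$-modules.
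\begin{enumerate}[(i)]
\item Suppose $R$ is complete, $k$ is infinite and $\cx(M)=1$. Then $R=S/(f)$,
where $S$ is a local complete intersection, $f$ is a nonzerodivisor and
$\pd_S(M)<\infty$; see \cite[9.3.1]{Av}.
\item If $M$ is maximal Cohen--Macaulay, then $M$ and $M^*$ have the same
support variety, and hence the same complexity \cite{AB}.
\item The conditions $\Tor^R_{\gg0}(M,N)=0$ and $\Ext_R^{\gg0}(M,N)=0$ are each
equivalent to the support varieties of $M$ and $N$ meeting only in the origin.
For $M=N$ they are equivalent to $\pd(M)<\infty$ \cite{AB}.
\end{enumerate}
\end{chunk}

For the rest of this section $R$ is an Artinian complete intersection of
embedding dimension three and length eight. We put $G=\gr_\fm(R)$ and
$M^g=\gr_\fm(M)$.

\begin{chunk}\textbf{Linear Resolutions.}\label{linear}
Write $R=Q/(f_1,f_2,f_3)$, where $(Q,\fn)$ is regular of dimension three and
$f_i\in\fn^2$. The ideals $(f_1,f_2,f_3)$ and $\fn^2$ both have multiplicity
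eight, so the first is a reduction of the second by the theorem of Rees
\cite{Re}. Hence the classes of the $f_i$ in $\fn^2/\fn^3$ form a regular
sequence in $\gr_\fn(Q)$. Comparing lengths, we see that $G$ is the quotient by
this sequence. It is therefore a Gorenstein Koszul algebra with Hilbert series
$(1+u)^3$.

A graded $G$-module is \emph{linear} if the $n$th term of its minimal free
resolution is generated in degree $n$, for every $n\ge0$. Let $F$ be the minimal
free resolution of an $R$-module $M$. The submodules $\fm^{i-n}F_n$ filter $F$,
and we denote the associated graded complex by $\lin(F)$. One calls $M$
\emph{Koszul} if $\lin(F)$ is acyclic. In that case $M^g$ is linear and
$\lin(F)$ is its minimal free resolution \cite[1.5]{HI}. Herzog and Iyengar
\cite[\S5]{HI} proved that, over a complete intersection whose tangent cone is
Koszul, all sufficiently high syzygies of every module are Koszul.
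\end{chunk}

\begin{chunk}\textbf{Koszul Duality.}\label{bgg}
The algebra $A=\Ext_G(k,k)$ is the Koszul dual of $G$. It has global dimension
three and Hilbert series $(1-u)^{-3}$. It is Noetherian, being a finite module
over the ring of cohomology operators \cite{Gu}. Let $\cC$ be the Noetherian
abelian category of finitely generated graded $A$-modules modulo those of finite
length. We write $\cO$ for the image of $A$ in $\cC$, and $\cX(j)$ for the
degree shift of an object $\cX$.

We use the following form of the Bernstein--Gelfand--Gelfand correspondence; see
\cite{MS}, \cite{Mo}, and also \cite{Bu}. There is a duality $\Phi$ of
triangulated categories, from the stable category of finitely generated graded
$G$-modules to $\mathsf{D}^b(\cC)$, such that
\[
\Phi(\Omega X)\cong\Phi(X)[1]\quad\text{and}\quad
\Phi(X(1))\cong\Phi(X)(1)[-1].
\]
For linear $X$, the object $\Phi(X)$ is the image in $\cC$ of
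$\bigoplus_n\Ext^n_G(X,k)$. Consequently, if $X$ and $Y$ are linear, with
$\cX=\Phi(X)$ and $\cY=\Phi(Y)$, then
\begin{equation}\tag{\ref{bgg}.1}\label{dict}
\sHom_G(\Omega^nX,Y)_{-j}\cong\Ext^{\,n-j}_{\cC}(\cY,\cX(j))
\qquad\text{for all } n,j\in\ZZ .
\end{equation}
For $n\ge1$ the left side is $\Ext^n_G(X,Y)_{-j}$.
\end{chunk}

\begin{chunk}\textbf{Serre Duality.}\label{serre}
We write $\hom$ and $\ext^p$ for the $k$-dimensions of $\Hom_\cC$ and
$\Ext^p_\cC$. The socle of $G$ lies in degree three, so Auslander--Reiten duality
says that $\sHom_G(X,Y)_0$ is dual to $\sHom_G(Y,\Omega X(3))_0$. Applying $\Phi$
gives
\begin{equation}\tag{\ref{serre}.1}\label{sd}
\ext^p(\cY,\cX)=\ext^{2-p}(\cX,\cY(-3))\qquad\text{for all }\cX,\cY\in\cC .
\end{equation}
In particular $\Ext^p_\cC(\cY,\cX)=0$ unless $0\le p\le2$. We put
$\chi(\cY,\cX)=\sum_p(-1)^p\ext^p(\cY,\cX)$.
\end{chunk}

\begin{chunk}\textbf{The Riemann--Roch Formula.}\label{rr}
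Every object $\cX$ of $\cC$ has a finite resolution by sums of objects $\cO(a)$.
It therefore has a Hilbert polynomial, which we write as
\[
P_\cX(i)=\rk(\cX)\binom{i+2}{2}+\deg(\cX)\Big(i+\frac32\Big)+s(\cX).
\]
The functions $\rk$, $\deg$ and $s$ are additive, and their values on $\cO(a)$
are $1$, $a$ and $a^2/2$. So $\rk$ and $\deg$ take integer values, and
$\deg(\cX(1))=\deg(\cX)+\rk(\cX)$. As $P_\cX(i)\ge0$ for $i\gg0$, we have
$\rk(\cX)\ge0$, and $\deg(\cX)\ge0$ whenever $\rk(\cX)=0$.

Taking $X=Y=k$ in \eqref{dict} and using \eqref{sd}, one finds that
$\chi(\cO,\cO(j))=\binom{j+2}{2}$ for all $j\in\ZZ$. It follows that
\begin{equation}\tag{\ref{rr}.1}\label{rrf}
\begin{split}
\chi(\cY,\cX(j))={}&\rk(\cX)\rk(\cY)\binom{j+2}{2}
+\big(\deg(\cX)\rk(\cY)-\rk(\cX)\deg(\cY)\big)\Big(j+\frac32\Big)\\
&+s(\cX)\rk(\cY)+\rk(\cX)s(\cY)-\deg(\cX)\deg(\cY).
\end{split}
\end{equation}
Indeed, both sides are biadditive and they agree when $\cX=\cO(a)$ and
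$\cY=\cO(b)$.
\end{chunk}

\begin{chunk}\textbf{Harder--Narasimhan Filtrations.}\label{hn}
The \emph{slope} of $\cX\in\cC$ is $\mu(\cX)=\deg(\cX)/\rk(\cX)$, with
$\mu(\cX)=\infty$ if $\rk(\cX)=0$. An object of positive rank is
\emph{semistable} if no nonzero subobject has larger slope. Shifts of semistable
objects are semistable. By considering the image of a morphism one sees:
\begin{equation}\tag{\ref{hn}.1}\label{van}
\parbox{0.8\textwidth}{if $\cY$ is semistable, and $\cX$ either has rank zero or
is semistable with $\mu(\cX)>\mu(\cY)$, then $\Hom_\cC(\cX,\cY)=0$.}
\end{equation}

Since $\cC$ is Noetherian, each object $\cX$ has a largest subobject $\cX_0$ of
rank zero. We put $\tau(\cX)=\deg(\cX_0)$, a nonnegative integer.

The degrees of the subobjects of $\cX$ are bounded above. To see this, use
induction on the rank. If there is $\cX'\subset\cX$ with
$0<\rk(\cX')<\rk(\cX)$, then the sum of the bounds for $\cX'$ and $\cX/\cX'$
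will do. Otherwise every subobject has rank zero or full rank, and so has degree
at most $\tau(\cX)$ or at most $\deg(\cX)$. Hence $\cX/\cX_0$, if nonzero, has a
largest subobject of maximal slope. Repeating this, as in \cite[\S1.6]{HL}, we
obtain a finite increasing filtration of $\cX$ with successive factors
$\cX_0,\cX_1,\dots,\cX_t$, where $\cX_1,\dots,\cX_t$ are semistable and
\[
\infty=\mu(\cX_0)>\mu(\cX_1)>\dots>\mu(\cX_t).
\]
We call these the \emph{Harder--Narasimhan factors} of $\cX$; the factor $\cX_0$
may be zero.
\end{chunk}

The last result of this section is a version of the filtered Ext argument in
\cite[\S1]{DL}.

\begin{lem}\label{filt}
Let $0=\cY^{-1}\subseteq\cY^0\subseteq\dots\subseteq\cY^t=\cY$ and
$\cX^0\subseteq\dots\subseteq\cX^t\subseteq\cX$ be chains in $\cC$, and put
$\cY_q=\cY^q/\cY^{q-1}$. If $\Ext^2_\cC(\cY_q,\cX^q)=0$ for all $q$, then
\[
\hom(\cY,\cX)\ \ge\ \sum_{q=0}^t\chi(\cY_q,\cX^q).
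\]
\end{lem}

\begin{proof}
Let $H_q$ be the space of morphisms $\cY^q\to\cX$ that carry $\cY^l$ into $\cX^l$
for all $0\le l\le q$, and let $H_{-1}=0$. An element of $H_{q-1}$ may be viewed
as a morphism $\cY^{q-1}\to\cX^q$. The long exact sequence for
$\Hom_\cC(-,\cX^q)$ thus gives an exact sequence
\[
0\to\Hom_\cC(\cY_q,\cX^q)\to H_q\to H_{q-1}\to\Ext^1_\cC(\cY_q,\cX^q).
\]
Hence $\dim H_q\ge\dim H_{q-1}+\chi(\cY_q,\cX^q)$. Since
$H_t\subseteq\Hom_\cC(\cY,\cX)$, the claim follows.
\end{proof}

\section{An application of the Riemann--Roch formula}

This section is devoted to the length inequality. Its proof compares
$\Hom_R(M,N)$ with $\Hom_G(M^g,N^g)$. The second module is at least as long as
the first, which is the wrong direction for us. We show that the loss is at most
the smaller of two numbers $a$ and $b$, while the length of the graded module is
$a+b$ plus a purely numerical term. It then suffices to bound $a+b$ from below,
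and Proposition \ref{key} does this.

\begin{thm}\label{length}
Let $R$ be an Artinian complete intersection of embedding dimension $c\le3$ and
length $2^c$, and let $M$ and $N$ be $R$-modules. Then
\[
\ell(R)\,\ell(\Hom_R(M,N))\ge\ell(M)\,\ell(N)\quad\text{and}\quad
\ell(R)\,\ell(M\otimes_RN)\ge\ell(M)\,\ell(N).
\]
Both inequalities are strict if $\cx(M)\ge2$ and $\cx(N)\ge2$.
\end{thm}

\begin{prop}\label{key}
Let $\cM$ and $\cN$ be objects of the category $\cC$ of {\rm(\ref{bgg})}. Put
$r=\rk(\cM)$, $r'=\rk(\cN)$, $\tau=\tau(\cM)$ and $\tau'=\tau(\cN)$. Then
\[
\hom(\cN,\cM)+\ext^2(\cN,\cM(-1))\ \ge\
\frac{\chi(\cN,\cM)+\chi(\cN,\cM(-1))}{2}+\frac{r\tau'+r'\tau}{2}+\tau\tau'.
\]
\end{prop}

\begin{proof}
Let $\cM_i$ and $\cN_q$, for $i,q\ge0$, be the Harder--Narasimhan factors of
$\cM$ and $\cN$. Write $\chi_{iq}(j)=\chi(\cN_q,\cM_i(j))$. The pairs
$(i,q)\ne(0,0)$ are partitioned by the sets
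\[
U=\{(i,q): q\ge1,\ \mu(\cM_i)\ge\mu(\cN_q)-1\},\qquad
L=\{(i,q): i\ge1,\ \mu(\cM_i)<\mu(\cN_q)-1\}.
\]

For $(i,q)\in U$, \eqref{sd} and \eqref{van} give
$\ext^2(\cN_q,\cM_i)=\hom(\cM_i,\cN_q(-3))=0$. For fixed $q$, the indices $i$
with $(i,q)\in U$ form an initial segment, which grows with $q$. The
corresponding terms of the filtration of $\cM$ therefore form a chain to which
Lemma \ref{filt} applies, and we get
\begin{equation}\tag{\ref{key}.1}\label{up}
\hom(\cN,\cM)\ \ge\ \sum_{(i,q)\in U}\chi_{iq}(0).
\end{equation}

For $(i,q)\in L$ we have $\ext^2(\cM_i,\cN_q(-2))=\hom(\cN_q,\cM_i(-1))=0$. For
fixed $i$, the indices $q$ with $(i,q)\in L$ form an initial segment, which grows
with $i$. So \eqref{sd} and Lemma \ref{filt} give
\begin{equation}\tag{\ref{key}.2}\label{low}
\ext^2(\cN,\cM(-1))=\hom(\cM,\cN(-2))\ \ge\
\sum_{(i,q)\in L}\chi(\cM_i,\cN_q(-2))=\sum_{(i,q)\in L}\chi_{iq}(-1).
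\end{equation}

Set $\Delta_{iq}=\chi_{iq}(0)-\chi_{iq}(-1)$. By \eqref{rrf}, for $i,q\ge1$,
\begin{gather*}
\Delta_{iq}=\rk(\cM_i)\rk(\cN_q)\big(\mu(\cM_i)-\mu(\cN_q)+1\big),\\
\Delta_{0q}=\tau\rk(\cN_q),\qquad \Delta_{i0}=-\tau'\rk(\cM_i),\qquad
\chi_{00}(0)=\chi_{00}(-1)=-\tau\tau'.
\end{gather*}
Thus $\Delta_{iq}\ge0$ on $U$ and $\Delta_{iq}\le0$ on $L$. The right sides of
\eqref{up} and \eqref{low} therefore add up to
\[
\sum_{(i,q)\ne(0,0)}\frac{\chi_{iq}(0)+\chi_{iq}(-1)+|\Delta_{iq}|}{2}
=\frac{\chi(\cN,\cM)+\chi(\cN,\cM(-1))}{2}+\tau\tau'
+\frac12\sum_{(i,q)\ne(0,0)}|\Delta_{iq}|.
\]
The terms with $i=0$ or $q=0$ contribute $r\tau'+r'\tau$ to the last sum.
\end{proof}

\begin{proof}[Proof of Theorem \ref{length}]
The ring $R$ is self-injective, so $(-)^*$ preserves length, and
$(M\otimes_RN)^*\cong\Hom_R(M,N^*)$. By (\ref{ci})(ii) it is enough to treat
$\Hom$. Extension of scalars along $R\to R[t]/(t^2)$ doubles all four lengths,
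preserves Betti numbers and raises $c$ by one. We may therefore assume $c=3$, and
use the notation of Section 2. Put
\[
\delta(M,N)=\ell(\Hom_R(M,N))-\tfrac18\,\ell(M)\,\ell(N).
\]

\smallskip
\noindent{\sc Step 1.} \emph{Reduction to Koszul modules.}
The number $\delta$ is zero if either argument is free. Counting lengths in the
long exact sequences of $\Ext$ attached to free covers of $M$ and of $N$, we get
\[
\delta(\Omega M,\Omega N)+\delta(M,\Omega N)=\ell(\Ext^1_R(M,\Omega N))
=\delta(M,N)+\delta(M,\Omega N).
\]
So $\delta(\Omega M,\Omega N)=\delta(M,N)$. Taking syzygies does not change the
complexity either. By (\ref{linear}) we may thus assume that $M$ and $N$ are
Koszul syzygy modules. In particular they are annihilated by $\fm^3$, so the
linear modules $M^g$ and $N^g$ have no nonzero free summands. Set
\[
\cM=\Phi(M^g),\quad\cN=\Phi(N^g),\quad\chi(j)=\chi(\cN,\cM(j)),
\]
\[
a=\hom(\cN,\cM),\qquad b=\ext^2(\cN,\cM(-1)),
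\]
and let $r,r',\tau,\tau'$ be as in Proposition \ref{key}.

A map $M^g\to N^g$ of degree zero that factors through a free module lifts to the
free cover of $N^g$. The lift is zero, because both $M^g$ and that cover are
generated in degree zero and $M^g$ has no free summand. Hence \eqref{dict} and
(\ref{serre}) yield
\begin{equation}\tag{\ref{length}.1}\label{ab}
\begin{gathered}
\dim\Hom_G(M^g,N^g)_0=a,\qquad\dim\Ext^1_G(M^g,N^g)_1=b,\\
\Ext^1_G(M^g,N^g)_d=0\quad\text{for } d\ge2 .
\end{gathered}
\end{equation}

\smallskip
\noindent{\sc Step 2.} \emph{Comparison with the graded case.} We claim that
\begin{equation}\tag{\ref{length}.2}\label{comp}
\ell(\Hom_R(M,N))\ \ge\ \ell(\Hom_G(M^g,N^g))-\min\{a,b\}.
\end{equation}
Let $F$ be the minimal free resolution of $M$. For $d\ge0$, let $C_d$ be the
subcomplex of $\Hom_R(F,N)$ whose $n$th term is $\Hom_R(F_n,\fm^{n+d}N)$. Then
$C_d=0$ for $d\ge3$, and $\Ho^0(C_0)=\Hom_R(M,N)$. Moreover
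$C_d/C_{d+1}=\Hom_G(\lin(F),N^g)_d$, so that
\[
\Ho^n(C_d/C_{d+1})=\Ext^n_G(M^g,N^g)_d .
\]
By \eqref{ab} we have $\Ho^1(C_2)=0$. It follows that
\[
\ell(\Ho^0(C_1))=\ell(\Hom_G(M^g,N^g))-a\qquad\text{and}\qquad
\ell(\Ho^1(C_1))\le b .
\]
In the exact sequence
$0\to\Ho^0(C_1)\to\Ho^0(C_0)\to\Ho^0(C_0/C_1)\to\Ho^1(C_1)$, the last map has
source of length $a$ and target of length at most $b$. This proves \eqref{comp}.

\smallskip
\noindent{\sc Step 3.} \emph{The length in the graded case.} We claim that
\begin{equation}\tag{\ref{length}.3}\label{graded}
\ell(\Hom_G(M^g,N^g))-\frac{\ell(M)\,\ell(N)}{8}
=a+b-\frac{\chi(0)+\chi(-1)}{4}+\frac{rr'}{8}.
\end{equation}
Let $H_M$ and $H_N$ be the Hilbert series of $M^g$ and $N^g$. In each internal
degree the complex $\Hom_G(\lin(F),N^g)$ is finite. Taking Euler characteristics
degree by degree gives an identity of Laurent series:
\[
\sum_{j\in\ZZ}\sum_{n\ge0}(-1)^n\dim\Ext^n_G(M^g,N^g)_{-j}\;u^j
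=\frac{H_M(u)\,H_N(u^{-1})}{(1+u)^3}.
\]
We compute the terms with $n\ge1$ by \eqref{dict}. Their contribution to the
coefficient of $u^j$ is $(-1)^j\chi(j)$ for $j\ge1$. It is $\chi(0)-a$ for $j=0$,
it is $-b$ for $j=-1$, and it is zero for $j\le-2$. Therefore
\[
\sum_{j}\dim\Hom_G(M^g,N^g)_{-j}\;u^j-a-bu^{-1}+\sum_{j\ge0}\chi(j)(-u)^j
=\frac{H_M(u)\,H_N(u^{-1})}{(1+u)^3}.
\]
By \eqref{rrf} we can write $\chi(j)=rr'\binom{j+2}{2}+v(j+1)+w$ for constants
$v$ and $w$. Then
\[
\sum_{j\ge0}\chi(j)(-u)^j=\frac{rr'}{(1+u)^3}+\frac{v}{(1+u)^2}+\frac{w}{1+u}.
\]
So our identity is one of rational functions with no pole at $u=1$. At $u=1$ the
function just displayed takes the value
\[
\frac{rr'}8+\frac v4+\frac w2=\frac{\chi(0)+\chi(-1)}4-\frac{rr'}8 ,
\]
and \eqref{graded} follows.

\smallskip
\noindent{\sc Step 4.} \emph{Conclusion.} Since $\min\{a,b\}\le(a+b)/2$, we
obtain from \eqref{comp}, \eqref{graded} and Proposition \ref{key} that
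\begin{equation}\tag{\ref{length}.4}\label{final}
\begin{split}
\delta(M,N)&\ge\frac12\Big(a+b-\frac{\chi(0)+\chi(-1)}{2}\Big)+\frac{rr'}8\\
&\ge\frac{r\tau'+r'\tau}{4}+\frac{\tau\tau'}{2}+\frac{rr'}{8}
=\frac{(r+2\tau)(r'+2\tau')}{8}\ \ge\ 0 .
\end{split}
\end{equation}
Finally, $\beta_i(M)=P_\cM(i)$ for $i\gg0$. If $\cx(M)\ge2$, this polynomial is
not constant. Then either $r>0$, or $r=0$ and $\tau=\deg(\cM)>0$; in both cases
$r+2\tau>0$. The same applies to $N$, which proves the assertion on strictness.
\end{proof}

\begin{rmk}\label{sharp}
(i) The bound \eqref{final} is attained. Over $k[x,y,z]/(x^2,y^2,z^2)$ take
$M=R/(x,y)$ and $N=R/(x,z)$. Both have Betti numbers $\beta_i=i+1$, so $r=r'=0$
and $\tau=\tau'=1$, while $\delta(M,N)=1-\frac48=\frac12$.

(ii) Equality in Theorem \ref{length} does not by itself force Tor to vanish.
Over $k[x,y]/(xy,\,x^2-y^2)$ it holds for $M=R/(x)$ and $N=R/(y)$, and
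$\Tor_2^R(M,N)\ne0$.

(iii) The assumption $\ell(R)=2^c$ cannot be dropped. The ring
$R=k[x,y]/(xy,\,x^2-y^3)$ has length five. The modules $R/(x)$ and $R/(y)$ have
lengths three and two, and their tensor product is $k$.
\end{rmk}

\section{Applications of Theorem \ref{length}}

Theorem \ref{length} reduces our problem to modules of complexity at most one.
These are handled by Hochster's theta invariant \cite{Ho}. Arguments of this kind
are known, see \cite{HW} and \cite{Ce}; we give a proof in the form we need.

\begin{lem}\label{periodic}
Let $R$ be a local complete intersection of dimension at most one, and let $X$
and $Y$ be maximal Cohen--Macaulay $R$-modules, one of which has complexity at
most one. If $\dim(R)=1$, assume that $X$ has constant rank. If
$\Tor_1^R(X,Y)=0$, then $\Tor^R_{>0}(X,Y)=0$.
\end{lem}

\begin{proof}
We may assume that $R$ is complete, that $k$ is infinite, and that neither module
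is free. Let $W\in\{X,Y\}$ have complexity one. By (\ref{ci})(i) and the
Auslander--Buchsbaum formula, $R=S/(f)$ with $\pd_S(W)=1$. So $W=\coker(\varphi)$
for a matrix factorization $(\varphi,\psi)$ of $f$ over $S$, say of size $n$, and
the reductions of $\varphi$ and $\psi$ give a two-periodic free resolution of $W$
over $R$ \cite[\S5]{Ei}. For a module $Z$ such that $\Tor_1^R(W,Z)$ and
$\Tor_2^R(W,Z)$ have finite length, put
\[
\theta(Z)=\ell(\Tor^R_2(W,Z))-\ell(\Tor^R_1(W,Z)).
\]
This is additive on short exact sequences, and it vanishes on $R$ and on modules
of finite length. By periodicity, it suffices to show that $\theta$ vanishes on
the other one of $X$ and $Y$. This is clear if $\dim(R)=0$, so let $\dim(R)=1$
and let $\rho$ be the rank of $X$.

\smallskip
\noindent{\sc Case 1.} Suppose $W=Y$. There is an embedding $R^\rho\to X$ with
cokernel of finite length, so $\theta(X)=0$.

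\smallskip
\noindent{\sc Case 2.} Suppose $W=X$. Then $\theta$ is defined on all modules,
and we show that it is identically zero. By additivity it is enough to prove
$\theta(V)=0$, where $V$ is the normalization of $R/p$ for a minimal prime $p$.
This is a discrete valuation ring, finite over $R$.

The ideals $(\det\varphi)$ and $(f^\rho)$ of $S$ agree at every prime of height
one, since $X$ is free of rank $\rho$ at the minimal primes of $R$. As $S$ is
Cohen--Macaulay, they are equal. Now $\psi=f\varphi^{-1}$, so Jacobi's formula for
the minors of an inverse matrix shows that $I_\rho(\psi)=I_{n-\rho}(\varphi)$.
Over $V$ the matrices $\psi$ and $\varphi$ have ranks $\rho$ and $n-\rho$. The
modules $\Tor^R_1(X,V)$ and $\Tor^R_2(X,V)$ are the torsion submodules of their
cokernels. Their lengths are therefore those of $V/I_\rho(\psi)V$ and
$V/I_{n-\rho}(\varphi)V$, and $\theta(V)=0$.
\end{proof}

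\begin{proof}[Proof of Theorem \ref{main}]
Say $M$ has constant rank $r$; it is positive since $M\otimes_RN$ has dimension
$d=\dim(R)$. If $d=0$, then $M$ is free, so let $d\ge1$. We may assume that $k$
is infinite. The nonfree locus of $M$ has dimension less than $d$. Choosing
general elements, we find a minimal reduction $\mathbf{x}=x_1,\dots,x_d$ of $\fm$
such that $M$ is free at every prime other than $\fm$ that contains
$\mathbf{x}'=x_1,\dots,x_{d-1}$. The ring $R/(\mathbf x)$ has length $e(R)$ and
satisfies the hypotheses of Theorem \ref{length}.

Write $e(Z)$ for the $d$-dimensional multiplicity of a nonzero module $Z$. Then
$\ell(Z/\mathbf xZ)\ge e(Z)$, with equality if and only if $Z$ is maximal
Cohen--Macaulay \cite[\S4.7]{BH}. The associativity formula gives $e(M)=r\,e(R)$
and $e(M\otimes_RN)=r\,e(N)$. Hence, by Theorem \ref{length},
\[
e(M)\,e(N)=e(R)\,\ell\big(M/\mathbf xM\otimes_RN/\mathbf xN\big)
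\ \ge\ \ell(M/\mathbf xM)\,\ell(N/\mathbf xN)\ \ge\ e(M)\,e(N).
\]
Equality holds throughout. The second equality proves (i). In particular the
Betti numbers of $M$ and $N$ do not change modulo $\mathbf x$. The first equality
and Theorem \ref{length} now show that $M$ or $N$ has complexity at most one.

Let a bar denote reduction modulo $\mathbf x'$. Over the one-dimensional
Gorenstein ring $\overline R$, the module $\overline M$ is maximal
Cohen--Macaulay of constant rank. So there is an exact sequence
$0\to\overline M\to F\to X\to0$, where $F$ is free and $X$ is maximal
Cohen--Macaulay of constant rank; note that $\cx(X)=\cx(M)$. The module
$\Tor_1^{\overline R}(X,\overline N)$ has finite length and embeds in
$\overline M\otimes\overline N$, which has depth one. Thus it is zero. Lemma
\ref{periodic} gives
\[
\Tor^R_i(M,N/\mathbf x'N)\cong\Tor_i^{\overline R}(\overline M,\overline N)
\cong\Tor_{i+1}^{\overline R}(X,\overline N)=0\qquad\text{for all } i\ge1 .
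\]
As $\mathbf x'$ is $N$-regular, (ii) follows from Nakayama's lemma.
\end{proof}

Recall that $M$ is \emph{Tor-rigid} if, for every module $N$ and every $n\ge1$,
the vanishing of $\Tor_n^R(M,N)$ implies that of $\Tor_i^R(M,N)$ for all
$i\ge n$. Over a general complete intersection of codimension three, Murthy's
theorem \cite{Mu} needs four consecutive vanishing Tor modules for this
conclusion.

\begin{cor}\label{rigid}
Let $R$ be a local complete intersection of minimal multiplicity and codimension
at most three.
\begin{enumerate}[\rm(i)]
\item If $\dim(R)=0$, then every $R$-module is Tor-rigid.
\item If $\dim(R)=1$, then every $R$-module of constant rank is Tor-rigid.
\end{enumerate}
\end{cor}

\begin{proof}
Suppose $\Tor_n^R(M,N)=0$.

(i) Replacing $M$ by a syzygy, we may assume $n=1$. Then
$\ell(M\otimes_RN)+\ell(\Omega M\otimes_RN)=\beta_0(M)\ell(N)$, while
$\ell(M)+\ell(\Omega M)=\beta_0(M)\ell(R)$. So the inequalities of Theorem
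\ref{length} for $M\otimes_RN$ and $\Omega M\otimes_RN$ are both equalities. Thus
$M$ or $N$ has complexity at most one, and Lemma \ref{periodic} applies.

(ii) First let $n\ge2$ and put $M'=\Omega^{n-1}M$, a torsion-free module of
constant rank. Since $\Tor_1^R(M',N)=0$, the module $M'\otimes_R\Omega N$ embeds
in a direct sum of copies of $M'$, so it is torsion-free. By Theorem \ref{main},
or trivially if one factor is zero,
$\Tor^R_{n+i}(M,N)\cong\Tor_i^R(M',\Omega N)=0$ for all $i\ge1$.

Now let $n=1$. By \cite{ABu} there is an exact sequence $0\to M\to P\to X\to0$
with $\pd(P)\le1$ and $X$ maximal Cohen--Macaulay or zero. The module $X$ has
constant rank, and $\Tor_2^R(X,N)$ embeds in $\Tor_1^R(M,N)=0$. By the previous
case, $\Tor_i^R(M,N)\cong\Tor^R_{i+1}(X,N)=0$ for all $i\ge2$.
\end{proof}

In dimension one, the next result is the Huneke--Wiegand conjecture for our
rings.

\begin{cor}\label{hw}
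Let $R$ be a local complete intersection of minimal multiplicity and codimension
at most three, and let $M$ be an $R$-module of positive constant rank. If
$M\otimes_RM^*$ is maximal Cohen--Macaulay, then $M$ is free.
\end{cor}

\begin{proof}
By Theorem \ref{main}, $M$ is maximal Cohen--Macaulay and
$\Tor^R_{>0}(M,M^*)=0$. Parts (ii) and (iii) of (\ref{ci}) show that
$\pd(M)<\infty$, so $M$ is free.
\end{proof}

We close by showing that part (a) of Question \ref{q} fails within the class of
rings in Theorem \ref{main}. The example adapts to a domain the familiar pairs of
complementary linear spaces with gaps in Tor; compare \cite{Jo}.

\begin{eg}\label{reflexive}
Let $k$ be a field and put
\[
R=k[[x_1,x_2,x_3,y_1,y_2,y_3]]/(x_1y_1-x_2y_2,\ x_2y_2-x_3y_3).
\]
This is a complete intersection of dimension four, codimension two and
multiplicity four. Its singular locus has dimension one, so $R$ is a normal
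domain. Let $B=R/(x_1,x_2,x_3)$ and $B'=R/(y_1,y_2,y_3)$. The Tate resolution of
$B$ is obtained from the Koszul complex on $x_1,x_2,x_3$ by adjoining two divided
power variables of degree two. Their differentials have coefficients in
$(y_1,y_2,y_3)$, and $x_1,x_2,x_3$ is a regular sequence on $B'$. Hence
\[
\Ext_R^{3+2j}(B,B')\cong k^{j+1}\ \text{ for } j\ge0,\qquad
\Ext^i_R(B,B')=0\ \text{ for all other } i .
\]

Both $B$ and $B'$ have depth three. By \cite{ABu} there are surjections $W\to B$
and $N\to B'$ with free kernels, where $W$ and $N$ are maximal Cohen--Macaulay.
Then $\Ext^i_R(W,N)\cong\Ext^i_R(W,B')\cong\Ext^i_R(B,B')$ for all $i\ge1$. Let
$M$ be the Auslander transpose of $W$. In the exact sequence \cite[2.6]{ABr}
\[
0\to\Ext^1_R(W,N)\to M\otimes_RN\to\Hom_R(M^*,N)\to\Ext^2_R(W,N)\to0
\]
the outer terms vanish. Thus $M\otimes_RN\cong\Hom_R(M^*,N)$ is reflexive. On the
other hand, $\Ext^i_R(W,N)\neq0$ for infinitely many $i$, and $W^*$ is a second
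syzygy of $M$. By (\ref{ci}), $\Tor_i^R(M,N)\ne0$ for infinitely many $i$.
\end{eg}

\end{document}
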